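\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moments and large deviations for random permanents}
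\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix with independent and identically distributed centred entries of unit variance, such as random signs or complex Gaussians. The exponential growth rate of the $t$-th moment of $|\per A_n|^2/n!$ is determined for every real $t>0$, and the upper large deviations of the log-permanent are identified on the whole half-line. Under moment assumptions, both depend only on whether the entries are real or complex. For example, in the complex case the $t$-th moment is $e^{o(n)}$ if $t\le 2$ and $e^{o(n)}(\Gamma(t+1)^2/t^t)^n$ if $t\geq 2$. The rate function is linear up to an explicit threshold and strictly convex beyond it. For Gaussian entries a complete large deviation principle follows. The proofs compare the permanent, from above and from below, with products of independent Gamma variables.
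\end{abstract}

\maketitle

\section{Introduction}

The determinant and the permanent of a random matrix are given by almost the same formula, but our knowledge of them differs greatly. The determinant is a volume, and its distribution is well understood; see Nguyen and Vu \cite{NV}. For Gaussian and related models, Grote, Kabluchko and Th\"ale \cite{GKT} carried out a particularly effective programme. The moments of all \emph{real} orders of such a volume are products of Gamma functions, which links the volume to a product of independent Gamma or Beta variables. Limit theorems, and in particular large deviation principles, are then read off from these moments. The permanent has no such geometric meaning. Its distribution is nevertheless of interest in combinatorics and, since the work of Aaronson and Arkhipov \cite{AA} on boson sampling, in quantum computing. Tao and Vu \cite{TV} found its typical size $n^{n/2+o(n)}$ for random signs, Hunter, Kwan and Sauermann \cite{HKS} proved exponential anticoncentration, and Koehler and Leung \cite{KL} recently established the anticoncentration conjecture from \cite{AA} for Gaussian entries.

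These results bound the probability that the permanent is small. How likely it is to be exponentially \emph{large} has, as far as we know, only been answered conditionally or by non-rigorous methods. Write $Y_n=|\per A_n|^2/n!$. For complex Gaussian entries, Nezami \cite{Nezami} proved that
\begin{equation}\label{eq:nezami}
\E|\per A_n|^{2t}\ \geq\ \frac{(n!)^{2t}\,\Gamma(t+1)^{2n}}{\Gamma(nt+1)}
\end{equation}
for integer $t$, and conjectured that this is sharp up to a factor $2$ when $n,t\geq 3$. Assuming a variant of this conjecture, he derived the exponential decay rate of the distribution of $\frac1n\log Y_n$ at points $x>0.42$. For $0<x<0.096$ he argued that the rate lies between $2x$ and $3x$. More recently, Facchi, Mariano, Parisi, Pascazio and Scardicchio \cite{Facchi} studied the growth rates of the moments of real and complex permanents, and their universality, by a replica approach. We claim no novelty for the values of these rates at integer $t$. In the complex Gaussian case they also follow by Laplace's method from the duality $\E|\per A_n|^{2t}=\E|\per A_t|^{2n}$ of \cite{Nezami} and the inequality of Carlen, Lieb and Loss \cite{CLL}. However, integer moments do not determine the large deviations, and the duality has no meaning for non-integer $t$.

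Our aim is to solve the problem for all real $t>0$ and all $x>0$, and for general entries including random signs. We show that \eqref{eq:nezami} gives the correct exponential order for every real $t\geq2$, while all lower moments of $Y_n$ are subexponential. We then prove that
$$
\P(Y_n\geq e^{nx})=e^{-nI(x)+o(n)},\qquad x>0,
$$
with an explicit function $I$. It equals $2x$ up to $x_*=2-2\gamma-\log 2\approx0.152$ for complex entries and up to $x_*=4-2\gamma-\log 12\approx 0.361$ for real ones, where $\gamma$ is Euler's constant. All our results are on the exponential scale; we do not prove Nezami's conjecture with the factor $2$.

As in \cite{GKT}, we derive large deviations from moments of real order, which we estimate by comparison inequalities. The lower bound merges the rows of the matrix one at a time until a product of independent Gamma variables remains. The upper bound interpolates between the permanent and another such product. Here we borrow from the theory of spin glasses. The interpolation and its Hamilton--Jacobi equation go back to Guerra \cite{Guerra}, real moments of partition functions were treated by Talagrand \cite{Talagrand}, and the idea of extracting concentration at contact points is taken from Mourrat \cite{Mourrat}. Since the terms of a permanent are not positive, there is no Gibbs measure in our setting, and a family of commuting nilpotent operators takes over its role.

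The paper has three further sections. Section \ref{sec:models} fixes the models and contains the lower bound for Gaussian entries. In Section \ref{sec:moments} we determine the moments of real order. Section \ref{sec:ldp} is devoted to large deviations, including the linear piece of $I$, which is not accessible to the G\"artner--Ellis theorem.

\section{Models, permanents and products of Gamma variables}\label{sec:models}

\subsection{The two models}
Let $\xi$ be a random variable with $\E\xi=0$ and $\E|\xi|^2=1$, and let $A_n$ be an $n\times n$ matrix of independent copies of $\xi$. We distinguish two cases.
\begin{itemize}
\item[(a)] The \emph{real model}, $\beta=1$: the variable $\xi$ is real.
\item[(b)] The \emph{complex model}, $\beta=2$: the variable $\xi$ is complex and $\E\xi^2=0$.
\end{itemize}
In either model, $\zeta$ denotes the Gaussian variable with these properties and $G_n$ the corresponding matrix. We put
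$$
Y_n:=\frac{|\per A_n|^2}{n!},\qquad\text{where}\quad \per A=\sum_{\sigma\in S_n}\prod_{i=1}^nA_{i\sigma(i)}.
$$
The $n!$ terms are orthonormal, so that $\E Y_n=1$. The variable $\eta:=|\zeta|^2$ is Gamma distributed with shape $\beta/2$ and mean $1$. We shall use throughout the abbreviations
$$
M(t):=\E\eta^t=\Big(\frac2\beta\Big)^t\,\frac{\Gamma(t+\beta/2)}{\Gamma(\beta/2)},\qquad \vartheta:=2(t-1),\qquad \kappa:=\frac{\vartheta}{\beta},
$$
and
\begin{equation}\label{eq:Lambda}
\Lambda(t):=\begin{cases}0&: 0<t\le 2\\ 2\log M(t)-t\log(1+\kappa)&: t\geq2.\end{cases}
\end{equation}
The two expressions agree at $t=2$. The symbol $\|\cdot\|$ denotes the Hilbert--Schmidt norm of a matrix.

\subsection{Moments for Gaussian permanents}
If all rows of a matrix are equal to one Gaussian vector, then its permanent has squared modulus $(n!)^2\eta_1\cdots\eta_n$ with independent copies $\eta_j$ of $\eta$. Comparison with this product gives a bound in every dimension.

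\begin{theorem}[Lower bound for Gaussian entries]\label{thm:lower}
If $\xi=\zeta$, then for all $n\geq1$ and all real $t\geq1$,
$$
\E Y_n^t\geq\bigg(\frac{M(t)^2}{(1+\kappa)^t}\bigg)^n.
$$
\end{theorem}

\begin{proof}
Let $X$ be a vector of $n$ independent copies of $\zeta$. Let $P$ be a multi-affine polynomial, homogeneous of degree $d\geq1$, with real coefficients if $\beta=1$, and write $\nabla P=(\partial P/\partial x_j)_{j\le n}$. The real Laplacian of $|P|^{2t}$ equals $2\beta t(1+\kappa)|P|^{2t-2}|\nabla P|^2$. By Gaussian integration by parts and Euler's identity, its expectation at $X$ is $2\beta td\,\E|P(X)|^{2t}$. Hence
$$
d\,\E|P(X)|^{2t}=(1+\kappa)\,\E\big[|P(X)|^{2t-2}|\nabla P(X)|^2\big],
$$
and H\"older's inequality yields
\begin{equation}\label{eq:gradient}
\E|\nabla P(X)|^{2t}\geq\Big(\frac d{1+\kappa}\Big)^t\,\E|P(X)|^{2t}.
\end{equation}

Take $X$ independent of $G=G_n$, and let $G^{(d)}$ arise from $G$ by replacing each of the first $d$ rows by $X$. Given the rows $d+1,\ldots,n$, we have $\per G^{(d)}=P(X)$ for a polynomial $P$ as above, and
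$$
\per G^{(d-1)}=\frac1d\sum_{j=1}^nG_{dj}\,\partial_jP(X).
$$
Integrating over the $d$-th row and using \eqref{eq:gradient}, we obtain
$$
\E|\per G^{(d-1)}|^{2t}=\frac{M(t)}{d^{2t}}\,\E|\nabla P(X)|^{2t}\geq\frac{M(t)}{d^t(1+\kappa)^t}\,\E|\per G^{(d)}|^{2t}.
$$
It remains to iterate over $d=1,\ldots,n$ and to insert $\E|\per G^{(n)}|^{2t}=(n!)^{2t}M(t)^n$.
\end{proof}

\subsection{An extremal problem for Gamma variables}
The upper bound will involve products of shifted Gamma variables. For $q\in[0,1]$ and $t>1$ define
$$
\lambda(t,q):=2\log\E(1-q+q\eta)^t-t\log(1+\kappa q^2).
$$
Note that $\lambda(t,0)=0$ and $\lambda(2,q)=0$ for all $t$ and $q$.

\begin{lemma}\label{lem:extremal}
Let $t\geq2$.
\begin{itemize}
\item[(a)] For all $q\in[0,1]$ we have $\lambda(t,q)\le\lambda(t,1)=\Lambda(t)$.
\item[(b)] Let $\beta=1$ and let $\eta_1,\eta_2$ be independent copies of $\eta$. If $q_1,q_2\geq0$ and $q_1+q_2\le1$, then
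$$
2\log\E(1-q_1-q_2+q_1\eta_1+q_2\eta_2)^t-t\log\big(1+\kappa(q_1^2+q_2^2)\big)\le\lambda(t,q_1+q_2).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We use the identity $\E[(\eta-1)g(\eta)]=\frac2\beta\E[\eta g'(\eta)]$, as well as Chebyshev's inequality $\E[\eta g(\eta)]\geq\E g(\eta)$ for non-decreasing $g$.

In (a), put $U=1-q+q\eta$ and $m_t=\E U^t$. Then
$$
m_t-m_{t-1}=\E[(U-1)U^{t-1}]=\kappa q^2\,\E[\eta U^{t-2}]\geq\kappa q^2m_{t-1}.
$$
Consequently, $q\,\partial_q\lambda(t,q)=2t\big((1+\kappa q^2)^{-1}-m_{t-1}/m_t\big)\geq0$.

In (b), assume that $q_1\geq q_2$. Put $U=1-q_1-q_2+q_1\eta_1+q_2\eta_2$, $m_t=\E U^t$ and $B=\E[\eta_1\eta_2U^{t-2}]$. Each of $\E U^{t-2}$, $\E[\eta_1U^{t-2}]$ and $\E[\eta_2U^{t-2}]$ is at most $B$, and hence so is $m_{t-1}$. As before,
$$
m_t=m_{t-1}+\kappa\sum_{i=1}^2q_i^2\,\E[\eta_iU^{t-2}]\le\big(1+\kappa(q_1^2+q_2^2)\big)B.
$$
Write $\eta_i=g_i^2$ with standard normal $g_i$. By rotation invariance, $(g_1\partial_2-g_2\partial_1)(g_1g_2U^{t-1})$ has mean zero, which means that $\E[(\eta_1-\eta_2)U^{t-1}]=\kappa(q_1-q_2)B$. The derivative of the left-hand side of (b) in the direction $(1,-1)$ is therefore
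$$
2t\kappa(q_1-q_2)\bigg(\frac B{m_t}-\frac1{1+\kappa(q_1^2+q_2^2)}\bigg)\geq0.
$$
Moving to the point $(q_1+q_2,0)$ proves the claim.
\end{proof}

\section{Moments of real order}\label{sec:moments}

We can now state our first main result.

\begin{theorem}[Moments for permanents]\label{thm:moments}
Let $t>0$ be real and assume that $\E|\xi|^{\max(4,2t)}<\infty$. Then
$$
\lim_{n\to\infty}\frac1n\log\E Y_n^t=\Lambda(t).
$$
In other words, the limit is $0$ for $t\le2$, while for $t\geq2$ it equals
\begin{itemize}
\item[(a)] $2\log\big(2^t\Gamma(t+\tfrac12)/\sqrt\pi\big)-t\log(2t-1)$ in the real model,
\item[(b)] $2\log\Gamma(t+1)-t\log t$ in the complex model.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:proof}, after a number of preparations.

\subsection{A smoothed permanent}
Let $V$ be the disjoint union of the row and the column indices, and put $N:=|V|=2n$. For $a\in\C^{n\times n}$ and $J\subset V$, let $a_{-J}$ be the matrix left after deleting the rows and columns in $J$. The permanent of a non-square matrix is $0$, and that of the empty matrix is $1$. For $z\in\C^V$ and $k>0$ define
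$$
f(a,z):=\sum_{J\subset V}\per(a_{-J})\prod_{v\in J}z_v,\qquad Z(a,z,k):=\sum_{I\subset V}k^{|I|}\,|\partial_If(a,z)|^2,
$$
where $\partial_I=\prod_{v\in I}\partial/\partial z_v$. The function $f$ is the monomer--dimer polynomial \cite{HL} of the complete bipartite graph. It is multi-affine and satisfies $\partial f/\partial a_{uv}=\partial_u\partial_vf$. We have $Z\geq k^N$ and
\begin{equation}\label{eq:Zbasic}
Z(a,0,k)\geq|\per a|^2,\qquad Z(0,z,k)=\prod_{v\in V}(k+|z_v|^2),\qquad Z(a,z,k)=\E|f(a,z+\sqrt k\,z')|^2,
\end{equation}
where $z'$ is a vector of independent copies of $\zeta$.

Consider the vector $\Psi=(k^{|I|/2}\partial_If)_{I\subset V}$, so that $Z=|\Psi|^2$. On the space of vectors indexed by the subsets of $V$, define operators $D_v$ by
$$
(D_v\Psi)_I:=k^{-1/2}\,\Psi_{I\cup\{v\}}\,\mathbf 1_{\{v\notin I\}}.
$$
Then $\partial\Psi/\partial z_v=D_v\Psi$ and $\partial\Psi/\partial a_{uv}=D_uD_v\Psi$. Moreover, $D_v^2=0$, the operator $D_v^*D_v$ is multiplication by $k^{-1}\mathbf 1_{\{v\in I\}}$, and $D_v$ commutes with $D_u$ and $D_u^*$ for $u\neq v$. For an operator $O$ write $\la O\ra:=\Psi^*O\Psi/Z$. If one of the variables $z_v$ or $a_{uv}$ is increased by $b\in\C$, and $D$ is $D_v$ or $D_uD_v$, respectively, then $\Psi$ turns into $(1+bD)\Psi$. Thus $Z$ is multiplied by
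\begin{equation}\label{eq:increment}
1+2\Re(b\la D\ra)+|b|^2\la D^*D\ra .
\end{equation}

The first lemma is an instance of Lindeberg's replacement method; compare \cite{Chatterjee}.

\begin{lemma}\label{lem:lindeberg}
Let $t\geq1$, $k>0$ and $r=\max(3,2t)$, and assume that $\E|\xi|^r<\infty$. There is a constant $C$, not depending on $n$ and $z$, such that
$$
\big|\log\E Z(A_n/\sqrt n,z,k)^t-\log\E Z(G_n/\sqrt n,z,k)^t\big|\le C\sqrt n.
$$
\end{lemma}

\begin{proof}
Fix all entries but $a_{uv}$. As a function of $b=a_{uv}$, the quantity $Z^t$ is a constant multiple of $g(b)=|y+by'|^{2t}$, where $y,y'$ are vectors with $|y|=1$ and $|y'|\le1/k$. The function $g$ differs from its second-order Taylor polynomial at $0$ by at most $C(|b|^3+|b|^r)$, as one sees by treating $|b|\le k/2$ and $|b|>k/2$ separately. The first two moments of $\xi$ and $\zeta$ agree. Hence $\E g(\xi/\sqrt n)$ and $\E g(\zeta/\sqrt n)$ differ by $O(n^{-3/2})$, and both are at least $1$ by convexity. Each of the $n^2$ replacements therefore changes $\E Z^t$ by a factor $1+O(n^{-3/2})$.
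\end{proof}

The second lemma shows that a weak smoothing can be undone.

\begin{lemma}\label{lem:removal}
Let $a=A_n/\sqrt n$, fix $z\in\C^V$ and $k>0$, and put $\omega^2=k+\frac1N\sum_v|z_v|^2$. For every non-decreasing convex function $g:[0,\infty)\to[0,\infty)$,
$$
\E g\big(Z(a,z,k)\big)\le\E g\big(e^{(\omega+3\omega^{2/3})N}\,|\per a|^2\big).
$$
\end{lemma}

\begin{proof}
Put $\omega_J=\prod_{v\in J}(k+|z_v|^2)^{1/2}$. Maclaurin's inequality gives $\sum_{|J|=l}\omega_J\le\binom Nl\omega^l$. By the last formula in \eqref{eq:Zbasic} and the inequalities of Minkowski and Cauchy--Schwarz,
$$
Z\le\Big(\sum_J\omega_J|\per a_{-J}|\Big)^2\le e^{\omega N}\sum_J\omega_J|\per a_{-J}|^2.
$$
Only sets $J$ consisting of $j$ rows and $j$ columns, for some $j\geq 0$, contribute. Regard $\per a$ as a polynomial in the entries outside $a_{-J}$. Its monomials are orthogonal, and the $j!$ monomials which match $J$ to itself have coefficient $\per a_{-J}$. It follows that
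$$
|\per a_{-J}|^2\le\frac{n^j}{j!}\,\E\big[|\per a|^2\,\big|\,a_{-J}\big].
$$
So $Z$ is bounded by a positive combination of conditional expectations of $|\per a|^2$, whose total weight is at most
$$
e^{\omega N}\sum_{j\geq0}\binom N{2j}\frac{\omega^{2j}n^j}{j!}\le e^{\omega N}\sum_{j\geq0}\bigg(\frac{(\omega^{2/3}N)^j}{j!}\bigg)^3\le e^{(\omega+3\omega^{2/3})N}.
$$
The assertion follows from Jensen's inequality.
\end{proof}

\subsection{Interpolation with a Gamma product}
We now let $z$ be random. It has to be complex even in the real model, since real perturbations do not control all the correlations between the operators $D_v$. As real coordinates of $z_v$ we use $(\Re z_v,\Im z_v)$ if $v$ is a row and $(\Re z_v,-\Im z_v)$ if $v$ is a column. For a positive semi-definite real $2\times2$ matrix $h$, let $X_h\in\R^2$ be centred Gaussian with covariance $h$. Let $z_h\in\C^V$ consist, in these coordinates, of independent copies of $X_h$, independent of the matrix.

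Let $\cC$ be the cone of all positive semi-definite $2\times2$ matrices if $\beta=1$, and the cone of non-negative multiples of $\Id$ if $\beta=2$. In both cases $\cC$ is self-dual within its linear span, and we denote by $\Pi$ the orthogonal projection onto this span. For $p=(k,h)\in\cK:=[0,\infty)\times\cC$ and $t>1$ put
$$
\ell_t(p):=\log\E(k+|X_h|^2)^t,\qquad|p|_t^2:=(k+\tr h)^2+\vartheta\|h\|^2,
$$
and, for $p_0\in\cK$,
\begin{equation}\label{eq:Phi}
\Phi(t,p_0):=\sup_{p\in\cK}\Big[\ell_t(p_0+p)-\frac t2|p|_t^2\Big].
\end{equation}
Since $\ell_t$ grows only logarithmically, the supremum may be restricted to a compact set, locally uniformly in $t$ and $p_0$.

\begin{proposition}\label{prop:upper}
Let $t>1$, assume that $\E|\xi|^{\max(3,2t)}<\infty$, and let $p_0=(k_0,h_0)\in\cK$ with $k_0>0$. Then
$$
\limsup_{n\to\infty}\frac1N\log\E Z(A_n/\sqrt n,z_{h_0},k_0)^t\le\Phi(t,p_0).
$$
\end{proposition}

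By Lemma \ref{lem:lindeberg}, it is enough to consider Gaussian entries. For $s\in[0,1]$ and $(k,h)\in\cK$ with $k\geq k_0$ define
$$
L(s,k,h):=\log\E Z(\sqrt{s/n}\,G_n,z_h,k)^t.
$$
At $s=0$ the variable $Z$ is a product of $N$ independent factors by \eqref{eq:Zbasic}, so that $L(0,k,h)=N\ell_t(k,h)$. All derivatives of $Z^t$ have polynomial growth. Hence $L$ is smooth along every segment in its domain, endpoints included, and derivatives in $s$ and $h$ may be computed from the heat equation. Let $\partial_w$ be the derivative with respect to $h$ in the direction $w$, and put $\delta_w:=\partial_w-(\tr w)\partial_k$.

We write $\hE[\,\cdot\,]:=\E[Z^t\,\cdot\,]/\E Z^t$, and $\widehat{\operatorname{Var}}$ for the corresponding variance. Let $F:=\log Z$. Its gradient and Hessian are taken in the $2N$ real coordinates of $z$. By \eqref{eq:increment}, the gradient at the vertex $v$ is $2\mu_v$, where $\mu_v=(\Re\la D_v\ra,\mp\Im\la D_v\ra)$, with the upper sign for rows and the lower sign for columns. Finally, put
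$$
\cN:=\sum_{v\in V}D_v^*D_v,\qquad Q:=\sum_{v\in V}\mu_v\mu_v^{\mathsf T}.
$$
We have
\begin{equation}\label{eq:strict}
\tr Q<\la\cN\ra\le N/k.
\end{equation}
Indeed, $|\la D_v\ra|^2\le\la D_v^*D_v\ra$, and equality would make $\Psi$ an eigenvector of the nilpotent operator $D_v$. This is impossible, because $\Psi_V\neq0$ implies $D_v\Psi\neq0$.

\begin{lemma}\label{lem:derivatives}
Let $w\in\cC$ with $\|w\|\le2$, and let $W$ be the block diagonal matrix with $N$ blocks equal to $w$. With constants $c,C>0$ depending only on $t$ and $k_0$, the following statements hold.
\begin{itemize}
\item[(a)] $\partial_kL=t\,\hE\la\cN\ra$ and $\partial_wL=t\,\hE\big[(\tr w)\la\cN\ra+\vartheta\tr(wQ)\big]$.
\item[(b)] $\partial_sL\le\frac t{2N}\,\hE\big[\la\cN^2\ra+\vartheta(\|\Pi Q\|+\|\nabla^2F\|)^2\big]$.
\item[(c)] $\partial_k^2L\geq t\big(\hE\la\cN^2\ra-(\hE\la\cN\ra)^2\big)-CN$.
\item[(d)] $\delta_w^2L\geq c\,\widehat{\operatorname{Var}}\big(\tr(wQ)\big)+c\,\hE\|W^{1/2}\,\nabla^2F\,W^{1/2}\|^2-CN$.
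\end{itemize}
\end{lemma}

\begin{proof}
The operator $\cN$ is multiplication by $|I|/k$. Thus $\partial_kZ=Z\la\cN\ra$ and $\partial_k^2Z=Z\la\cN^2-\cN/k\ra$. This gives the first formula in (a), and
$$
\partial_k^2L=t\,\hE\la\cN^2-\cN/k\ra+t(t-1)\,\hE\big[\la\cN\ra^2\big]-t^2\big(\hE\la\cN\ra\big)^2,
$$
from which (c) follows. The terms of second order in $b$ in the $t$-th power of \eqref{eq:increment} are
\begin{equation}\label{eq:second}
t\Big(|b|^2\la D^*D\ra+\vartheta\big(\Re(b\la D\ra)\big)^2\Big).
\end{equation}
Together with the heat equation, this gives the second formula in (a).

Let us prove (b). For $y\in\C$ put $[y]^2=\E(\Re(\zeta y))^2$, which is $(\Re y)^2$ if $\beta=1$ and $|y|^2/2$ if $\beta=2$. By \eqref{eq:second},
$$
\partial_sL=\frac tn\,\hE\sum_{u,v}\Big(\la D_u^*D_uD_v^*D_v\ra+\vartheta\,[\la D_uD_v\ra]^2\Big),
$$
where $u$ runs over the rows and $v$ over the columns. Split $\cN=\cN_1+\cN_2$ and $Q=Q_1+Q_2$ into the contributions of rows and columns. The first terms add up to $\la\cN_1\cN_2\ra\le\frac14\la\cN^2\ra$. For the second terms, note that $\Re(\la D_u\ra\la D_v\ra)$ is the scalar product of $\mu_u$ and $\mu_v$. Therefore
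$$
\sum_{u,v}[\la D_u\ra\la D_v\ra]^2=\begin{cases}\tr(Q_1Q_2)&:\beta=1\\ \frac12\tr Q_1\tr Q_2&:\beta=2,\end{cases}
$$
and in both cases this is at most $\frac14\|\Pi Q\|^2$. Since $\Psi$ is holomorphic in $z$, the difference $\la D_uD_v\ra-\la D_u\ra\la D_v\ra$ is the Wirtinger derivative $\partial^2F/\partial z_u\partial z_v$. The squared moduli of these derivatives sum to at most $\frac14\|\nabla^2F\|^2$. Now (b) follows from the triangle inequality and $4n=2N$.

For (d) we first show that
\begin{equation}\label{eq:hessian}
\nabla^2F\geq-k^{-1}\Id .
\end{equation}
Given $y\in\C^V$, put $D=\sum_vy_vD_v$ and $B=D+D^*$. The first two derivatives of $Z$ in the direction $y$ are $Z\la B\ra$ and $Z\la B^2+D^*D-DD^*\ra$. The second derivative of $F$ is thus
$$
\la B^2\ra-\la B\ra^2+\sum_v|y_v|^2\la D_v^*D_v-D_vD_v^*\ra\geq-|y|^2/k,
$$
as claimed.

Consider the operator $\cL=\frac12\tr(W\nabla^2)-(\tr w)\partial_k$, for which $\delta_w\E g=\E\cL g$. The Hessian of $Z$ at the vertex $v$ is $2Z\la D_v^*D_v\ra\Id$, and hence $\cL Z=0$. With $S=\nabla F^{\mathsf T}W\nabla F=4\tr(wQ)$ and $\alpha=t(t-1)/2$, it follows that
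$$
\cL F=-S/2,\qquad\cL Z^t=\alpha Z^tS,\qquad\cL S=\|W^{1/2}\,\nabla^2F\,W^{1/2}\|^2-\nabla F^{\mathsf T}W\nabla S.
$$
The product rule now gives
$$
\cL(Z^tS)=Z^t\Big(\alpha S^2+\|W^{1/2}\,\nabla^2F\,W^{1/2}\|^2+(t-1)\nabla F^{\mathsf T}W\nabla S\Big).
$$
By \eqref{eq:hessian} and \eqref{eq:strict},
$$
\nabla F^{\mathsf T}W\nabla S=2(W\nabla F)^{\mathsf T}\,\nabla^2F\,(W\nabla F)\geq-CN.
$$
Since $\delta_w^2L=\alpha\,\E\cL(Z^tS)/\E Z^t-(\alpha\hE S)^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $\eps>0$, put $\tau=\tau(s)=1+\eps-s$ and consider
$$
\Theta(s,p):=\frac1NL(s,p_0+p)-\frac{t\,|p|_t^2}{2\tau},\qquad s\in[0,1],\ p\in\cK.
$$
This function is continuous and tends to $-\infty$, uniformly in $s$, as $|p|_t\to\infty$. We claim that, whenever $p=(k,h)$ maximizes $\Theta(s,\cdot)$,
\begin{equation}\label{eq:claim}
\partial_s\Theta(s,p)\le C_1N^{-1/2},
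\end{equation}
where $C_1>0$ depends only on $t$, $k_0$ and $\eps$.

At such a point put $\nu=\hE\la\cN\ra/N$, $\bar Q=\Pi\,\hE Q/N\in\cC$ and $H=k+\tr h$. By Lemma \ref{lem:derivatives}(a), for $w\in\cC$,
\begin{equation}\label{eq:first}
\partial_k\Theta=t(\nu-H/\tau),\qquad\partial_w\Theta=t(\nu-H/\tau)\tr w+t\vartheta\tr\big(w(\bar Q-h/\tau)\big).
\end{equation}
Suppose that $k=0$. Then $\partial_k\Theta\le0$, so $0<\nu\le\tr h/\tau$ and $h\neq0$. Let $w\in\cC$ be the orthogonal projection onto the range of $h$. We can move $h$ in both directions $\pm w$, whence $\partial_w\Theta=0$. By \eqref{eq:first} this forces $\tr\bar Q\geq\tr(w\bar Q)\geq\tr h/\tau\geq\nu$, contradicting \eqref{eq:strict}. Thus $k>0$ and $\nu=H/\tau$.

Next, put $R=h/\tau-\bar Q$. By \eqref{eq:first}, $\tr(wR)\geq0$ for all $w\in\cC$, with equality for $w=h$. So $R\in\cC$, and $\|R\|^2=-\tr(R\bar Q)\le0$. This shows that $\bar Q=h/\tau$, and all the derivatives in \eqref{eq:first} vanish.

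As $k>0$, the directions $(1,0)$ and $(-\tr w,w)$ with $w\in\cC$ lead from $p$ into $\cK$. Therefore $\partial_k^2\Theta\le0$ and $\delta_w^2\Theta\le0$, that is,
$$
\partial_k^2L\le tN/\tau,\qquad\delta_w^2L\le t\vartheta\|w\|^2N/\tau.
$$
We apply Lemma \ref{lem:derivatives}(c), and Lemma \ref{lem:derivatives}(d) for a fixed finite set of matrices $w$ which contains $\Id$ and has the same span as $\cC$. This yields
$$
\hE\la\cN^2\ra\le N^2\nu^2+CN,\qquad\hE\|\Pi Q\|^2\le N^2\|\bar Q\|^2+CN,\qquad\hE\|\nabla^2F\|^2\le CN,
$$
where $C$ now also depends on $\eps$. Since $\|\Pi Q\|\le N/k_0$, Lemma \ref{lem:derivatives}(b) gives
$$
\frac1N\partial_sL\le\frac t2\big(\nu^2+\vartheta\|\bar Q\|^2\big)+C_1N^{-1/2}=\frac{t\,|p|_t^2}{2\tau^2}+C_1N^{-1/2},
$$
which is \eqref{eq:claim}.

By \eqref{eq:claim}, the function $\Theta(s,p)-2C_1N^{-1/2}s$ cannot attain its maximum at a point with $s>0$. Comparing its value at $(1,0)$ with its values at $s=0$, we conclude that
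$$
\frac1NL(1,p_0)\le\sup_{p\in\cK}\bigg[\ell_t(p_0+p)-\frac{t\,|p|_t^2}{2(1+\eps)}\bigg]+2C_1N^{-1/2}.
$$
The result follows by letting $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\subsection{From the smoothed permanent to the permanent}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Stirling's formula,
\begin{equation}\label{eq:stirling}
|\per(A_n/\sqrt n)|^2=e^{-n+o(n)}\,Y_n
\end{equation}
with a deterministic error term. Let first $t\geq2$. We use the first relation in \eqref{eq:Zbasic} and Proposition \ref{prop:upper} with $p_0=(k_0,0)$, and let $k_0\downarrow0$. This gives
$$
\limsup_{n\to\infty}\frac1n\log\E Y_n^t\le t+2\Phi(t,0).
$$
Write $p\in\cK\setminus\{0\}$ as $p=c\,(k,h)$ with $c>0$ and $k+\tr h=1$. Maximizing over $c$, we find
$$
t+2\Big[\ell_t(p)-\frac t2|p|_t^2\Big]\le2\ell_t(k,h)-t\log(1+\vartheta\|h\|^2).
$$
For $\beta=2$ the right-hand side is $\lambda(t,\tr h)$. For $\beta=1$ it is the left-hand side of Lemma \ref{lem:extremal}(b), with $q_1,q_2$ the eigenvalues of $h$. By Lemma \ref{lem:extremal}, it is at most $\Lambda(t)$ in both cases.

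For the lower bound, apply Lemma \ref{lem:removal} with $z=0$ and $g(y)=y^t$, then Lemma \ref{lem:lindeberg}, and then \eqref{eq:Zbasic}. For every $k>0$ we get
$$
e^{t(k^{1/2}+3k^{1/3})N}\,\E|\per(A_n/\sqrt n)|^{2t}\geq\E Z(A_n/\sqrt n,0,k)^t\geq e^{-C\sqrt n}\,\E|\per(G_n/\sqrt n)|^{2t}.
$$
It remains to use Theorem \ref{thm:lower} and to let $n\to\infty$ and then $k\downarrow0$.

In particular, $\E Y_n^2=e^{o(n)}$. For $1\le t\le2$ we have $1\le\E Y_n^t\le\E Y_n^2$. For $0<t<1$, H\"older's inequality and $\E Y_n=1$ give $(\E Y_n^2)^{t-1}\le\E Y_n^t\le1$. This settles the case $t<2$.
\end{proof}

\begin{remark}
For Gaussian determinants, the product formulas used in \cite{GKT} show that all positive moments of $|\det G_n|^2/n!$ are bounded by polynomials in $n$. The transition at $t=2$ is thus specific to the permanent.
\end{remark}

\section{Large deviations}\label{sec:ldp}

\subsection{The upper tail}
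On $[2,\infty)$ the function $\Lambda$ is smooth and strictly convex. Indeed, with $b=\beta/2$ and the digamma function $\psi$,
$$
\Lambda''(t)=2\psi'(t+b)-\frac{t+2b-2}{(t+b-1)^2}\geq\frac2{t+b}-\frac1{t+b-1}>0.
$$
Moreover, $\Lambda'(t)=\log t+O(1)$ as $t\to\infty$, and the right derivative at $t=2$ is
$$
x_*:=\Lambda'(2+)=\begin{cases}4-2\gamma-\log12=0.3606\ldots&:\beta=1\\ 2-2\gamma-\log2=0.1524\ldots&:\beta=2.\end{cases}
$$
For $x\geq0$ define the continuous and strictly increasing function
$$
I(x):=\sup_{t\geq2}\,\big[tx-\Lambda(t)\big]=\begin{cases}2x&:0\le x\le x_*\\ t\Lambda'(t)-\Lambda(t)&:x=\Lambda'(t),\ t>2.\end{cases}
$$

\begin{theorem}[Upper tail for permanents]\label{thm:tail}
Assume that $\xi$ has finite moments of all orders. Then, for every $x>0$,
$$
\lim_{n\to\infty}\frac1n\log\P(Y_n\geq e^{nx})=-I(x).
$$
\end{theorem}

We need the standard change of measure behind the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}, in the following local form.

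\begin{lemma}\label{lem:tilt}
Let $U_n\geq0$ be random variables, let $t>0$, and let $\varphi$ be differentiable at $t$. Assume that $\limsup_n\frac1n\log\E U_n^s\le\varphi(s)$ for all $s$ near $t$, and that $\frac1n\log\E U_n^t\to\varphi(t)$. Then, for every $\delta>0$,
$$
\liminf_{n\to\infty}\frac1n\log\P\big(U_n\geq e^{n(\varphi'(t)-\delta)}\big)\geq\varphi(t)-t\varphi'(t).
$$
\end{lemma}

\begin{proof}
Put $y=\varphi'(t)$ and take $0<\delta'\le\delta$. The contributions to $\E U_n^t$ of the events $\{U_n>e^{n(y+\delta')}\}$ and $\{U_n<e^{n(y-\delta')}\}$ are at most $e^{-n\sigma(y+\delta')}\E U_n^{t+\sigma}$ and $e^{n\sigma(y-\delta')}\E U_n^{t-\sigma}$, respectively. For small $\sigma>0$, both are exponentially smaller than $e^{n\varphi(t)}$. So, for large $n$, the remaining event has probability at least $\frac12e^{-nt(y+\delta')}\E U_n^t$. Now let $\delta'\downarrow0$.
\end{proof}

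Applied to $Y_n$, this lemma misses the interval $(0,x_*)$, which corresponds to the corner of $\Lambda$. The corner is caused by the identity $\lambda(2,q)=0$, as all values of $q$ are equally good at $t=2$. We single out one of them by a weak perturbation.

\begin{proposition}\label{prop:linear}
Under the assumptions of Theorem \ref{thm:tail}, for all $x\in(0,x_*)$ and $\delta>0$,
$$
\liminf_{n\to\infty}\frac1n\log\P\big(Y_n\geq e^{n(x-\delta)}\big)\geq-2x.
$$
\end{proposition}

\begin{proof}
The function $q\mapsto\partial_t\lambda(2,q)$ is continuous and equals $0$ at $q=0$ and $x_*$ at $q=1$. Choose $q\in(0,1)$ with $\partial_t\lambda(2,q)=x$. Let $\Sigma\in\cC$ be the covariance matrix of $(\Re\zeta,\Im\zeta)$, so that $\tr\Sigma=1$ and $\|\Sigma\|^2=1/\beta$. Let $\bar p$ be the positive multiple of $(1-q,q\Sigma)$ with $|\bar p|_2=1$. For small $\eps>0$ put
$$
p_0=(k_0,h_0):=\eps\bar p,\qquad U_n:=Z(A_n/\sqrt n,z_{h_0},k_0),\qquad\varphi(t):=2\Phi(t,p_0).
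$$
The components of $z_{h_0}$ are independent copies of $\sqrt{\tr h_0}\,\zeta$. We write $o_\eps(1)$ for quantities which do not depend on $n$ and vanish as $\eps\downarrow0$.

\vspace*{2mm}
\emph{Step 1: the function $\varphi$.} We have $\ell_2(p)=2\log|p|_2$, and $|\cdot|_2$ is a Euclidean norm. Hence, for $t=2$, the supremum in \eqref{eq:Phi} has the unique maximizer $p=\varrho\bar p$, where $\varrho>0$ solves $\varrho(\varrho+\eps)=1$. In particular,
$$
\varphi(2)=4\log(\varrho+\eps)-2\varrho^2=-2+o_\eps(1).
$$
Near $t=2$ the supremum is effectively over a compact set, and the $t$-derivative of the expression in \eqref{eq:Phi} is jointly continuous. By uniqueness of the maximizer, $\varphi$ is differentiable at $2$, with
$$
\varphi'(2)=\partial_t\big[2\ell_t((\varrho+\eps)\bar p)-t\varrho^2|\bar p|_t^2\big]_{t=2}.
$$
With $b=1+2q^2/\beta$ one has
$$
2\ell_t(\bar p)-t|\bar p|_t^2=2\log\E(1-q+q\eta)^t-t\log b-t(1+\kappa q^2)/b.
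$$
The derivative of this expression at $t=2$ is $\partial_t\lambda(2,q)-1$. Since $\varrho\to1$ as $\eps\downarrow0$, we obtain $\varphi'(2)=x-1+o_\eps(1)$.

\vspace*{2mm}
\emph{Step 2: the second moment of $U_n$.} We show that $\E U_n^2\geq e^{n\varphi(2)-o(n)}$. By Lemma \ref{lem:lindeberg} we may assume that the entries are Gaussian. In view of \eqref{eq:Zbasic},
$$
\E U_n^2=\E\Big[f(a,z^1)\,\overline{f(a,z^1)}\,f(a,z^2)\,\overline{f(a,z^2)}\Big],
$$
where $a=G_n/\sqrt n$, and the pairs $(z_v^1,z_v^2)$, $v\in V$, are independent and Gaussian with variances $k_0+\tr h_0$ and covariance $\tr h_0$.

Expand the four factors and apply Wick's formula. In each monomial of $f$, every vertex belongs to exactly one variable. So a Wick pairing induces, at each vertex, a pairing $\pi$ of the four factors. There are three possibilities for $\pi$ if $\beta=1$ and two if $\beta=2$. Put $c_\pi=k_0+\tr h_0$ if $\pi$ joins the first factor to the second, and $c_\pi=\tr h_0$ otherwise. Then $\sum_\pi c_\pi^2=|p_0|_2^2=\eps^2$.

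Suppose that $i$ rows and $j$ columns carry the pairing $\pi$. Each of the two pairs in $\pi$ then covers these vertices by a matching, with weight $1/n$ for each edge and weight $c_\pi$ for each unmatched vertex. The total weight of these matchings is
$$
\sum_l\binom il\binom jl\,l!\,n^{-l}c_\pi^{\,i+j-2l}=\E\big[(c_\pi+g/\sqrt n)^i(c_\pi+\bar g/\sqrt n)^j\big],
$$
where $g$ is standard complex Gaussian. Summing over the choice of $\pi$ at every vertex, we arrive at
$$
\E U_n^2=\E\,\Big|\sum_\pi(c_\pi+g_\pi/\sqrt n)(c_\pi+g_\pi'/\sqrt n)\Big|^{2n},
$$
with independent copies $g_\pi,g_\pi'$ of $g$. For $k_0=0$ and $h_0=0$ this is a case of the duality formulas in \cite{Nezami,Facchi}.

The event that all $g_\pi$ and $g_\pi'$ lie within distance $1$ of $\sqrt n\,\varrho c_\pi/\eps$ has probability $e^{-2n\varrho^2-o(n)}$. On this event the sum equals $(\varrho+\eps)^2+o(1)$. This proves the claimed bound.

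\vspace*{2mm}
\emph{Step 3: removing the perturbation.} By Proposition \ref{prop:upper} and the first two steps, Lemma \ref{lem:tilt} applies to $U_n$ at $t=2$. Taking there $\delta=\eps$, we get for large $n$
$$
\P(U_n\geq T)\geq\theta,\qquad\text{where}\quad T=e^{n(x-1+o_\eps(1))},\quad\theta=e^{-n(2x+o_\eps(1))}.
$$
For a suitable absolute constant $K\geq1$, the event that $z_{h_0}$ has squared length greater than $KN\tr h_0$ has probability at most $e^{-n}$. As $2x<1$, this is less than $\theta/2$ when $\eps$ is small and $n$ is large. Hence there is a deterministic vector $z$ with
$$
k_0+\frac1N\sum_v|z_v|^2\le K\eps\qquad\text{and}\qquad\P\big(Z(A_n/\sqrt n,z,k_0)\geq T\big)\geq\theta/2.
$$
Apply Lemma \ref{lem:removal} with $g(y)=\max(y-T/2,0)$. By \eqref{eq:stirling}, there is a variable of the form $U=e^{n(-1+o_\eps(1))}Y_n$ such that, for large $n$,
$$
\theta T/4\le\E g(U)\le(\E U^2)^{1/2}\,\P(U>T/2)^{1/2}.
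$$
Since $\E Y_n^2=e^{o(n)}$ by Theorem \ref{thm:moments}, it follows that
$$
\P\big(Y_n\geq e^{n(x+o_\eps(1))}\big)\geq e^{-n(2x+o_\eps(1))}
$$
for large $n$. Letting $\eps\downarrow0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The upper bound follows from Theorem \ref{thm:moments} and Markov's inequality. For the lower bound take $x'>x$ with $x'\neq x_*$. If $x'>x_*$, then $x'=\Lambda'(t)$ for some $t>2$, and we apply Lemma \ref{lem:tilt} to $U_n=Y_n$ and $\varphi=\Lambda$. If $x'<x_*$, we apply Proposition \ref{prop:linear} at $x'$. In both cases,
$$
\liminf_{n\to\infty}\frac1n\log\P(Y_n\geq e^{nx})\geq-I(x').
$$
Now let $x'\downarrow x$.
\end{proof}

\begin{remark}
Stirling's formula shows that $I(x)\sim\frac\beta2e^{x+1}$ as $x\to\infty$. For $\beta=2$ this agrees with the conditional result in \cite{Nezami}, where the variable is $x/2$. For small $x$, the true rate is the smaller of the two values $2x$ and $3x$ proposed there.
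\end{remark}

\subsection{The Gaussian model}
The lower tail cannot be universal, since the permanent of a discrete matrix may vanish. For Gaussian entries we can complete the picture. Extend $I$ to the real line by setting $I(x):=\beta|x|/2$ for $x<0$.

\begin{theorem}[LDP for Gaussian permanents]
If $\xi=\zeta$, then $\frac1n\log Y_n$ satisfies a large deviation principle on $\R$ with speed $n$ and good rate function $I$.
\end{theorem}

\begin{proof}
Koehler and Leung \cite[Theorem 1.1]{KL} proved that
$$
\P\big(|\per G_n|\le\eps\sqrt{n!}\big)\le Cn^{(\beta+2)/4}\eps^\beta
$$
for all $n\geq1$ and $\eps>0$, with a constant $C$ depending only on $\beta$. On the other hand, expansion along the last row shows that $Y_n$ has the law of $\eta S_n$, where $S_n\geq 0$ is independent of $\eta$ and has mean $1$. Thus $\P(Y_n\le e^{nx})\geq\frac12\P(\eta\le e^{nx}/2)$. Together, these bounds give
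$$
\lim_{n\to\infty}\frac1n\log\P(Y_n\le e^{nx})=-I(x),\qquad x<0.
$$
The function $I$ is continuous, vanishes at $0$, is strictly monotone on either side of $0$, and tends to infinity with $|x|$. By the last display and Theorem \ref{thm:tail}, the variable $\frac1n\log Y_n$ therefore lies in a bounded open interval $J$ with probability $e^{-n\inf_JI+o(n)}$, and its laws are exponentially tight. This is the asserted large deviation principle.
\end{proof}

\end{document}
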